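# A short proof of the Löfwall–Lundqvist–Roos theorem on a Gorenstein semigroup ring with transcendental Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löfwall, Lundqvist and Roos computed the bigraded Poincaré series of the artinian reduction of a certain Gorenstein numerical semigroup ring, and showed that it is transcendental. We give a short proof of their full theorem that can be checked by hand. The main step is to treat two generators of the Koszul dual Lie algebra as derivations of the subalgebra generated by the other four.

## 1. Introduction

Let $k$ be a field of characteristic zero. We write $V(z)$ for the Hilbert series of a graded vector space $V$. For a graded module $M$ over a connected graded $k$-algebra $S$, put
$$P_S^M(x,y)=\sum_{i,j}\dim_k \operatorname{Tor}^S_i(M,k)_j\,x^iy^j,\qquad P_S=P^k_S .$$
Let
$$R=k[t^{36},t^{48},t^{50},t^{52},t^{56},t^{60},t^{66},t^{67},t^{107},t^{121},t^{129},t^{135}],\qquad \bar R=R/(t^{36}),$$
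$$S=k[b,c,d,e,f,g]/(b^2,\ bf,\ cd,\ de,\ eg,\ f^2,\ g^2,\ c^2-bd,\ d^2-be,\ e^2-df,\ ef-cg).$$
Let $S^!$ be the Koszul (quadratic) dual of $S$, and set
$$\Pi(z)=\prod_{n\ge2}\frac{(1+z^{2n-1})^2}{(1-z^{2n})^2}.$$

**Theorem** (Löfwall–Lundqvist–Roos [LLR, Theorem 1]). *The rings $R$ and $\bar R$ are Gorenstein. The ring $\bar R$ is graded by giving the first seven of its eleven generators degree $1$ and the last four degree $2$. One has $S(z)=1+6z+10z^2+z^3$ and*
$$S^!(z)=\frac{\Pi(z)}{(1+z)(1-2z)^2(1-3z+z^2)},\tag{A}$$
$$\frac1{P_S(x,y)}=\frac{1+1/x}{S^!(xy)}-\frac{S(-xy)}{x},\tag{B}$$
$$\frac1{P_{\bar R}(x,y)}=\frac{1-xy}{P_S(x,y)}-4xy^2-4x^2y^3.\tag{C}$$
*Consequently the ordinary Poincaré series of $R$ and $\bar R$ are transcendental.*

### Previous work

Anick [An] found the first local ring with transcendental Poincaré series, and Bøgvad [Bø] the first Gorenstein one. Roos and Sturmfels [RS] gave a toric example, and Fröberg and Roos [FR] gave the monomial curve $\langle18,24,25,26,28,30,33\rangle$. The ring $R$ is obtained from this curve by a construction of Rosales and García-Sánchez [RG].

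The formulas for $S$ appear in [RS, FR], with proofs that [LLR] describes as incomplete. The only complete proof I know is the one in [LLR]. There, (A) is proved in three stages:

1. The Koszul dual Lie algebra is divided by a "radical".
2. The quotient is decomposed in degrees $\ge3$, using multiplication tables and three isomorphism theorems.
3. The extension is rebuilt from an explicit 2-cocycle, which is verified in some thirty cases.

Formulas (B) and (C) rest there on Macaulay2 computations, two theorems on Golod homomorphisms, Löfwall's theorem on rings with $\mathfrak m^3=0$, and Gulliksen's formula for trivial extensions.

### What is new

The contribution of this paper is the proof. Its main point is Proposition 1, a closed description of all relations in the Koszul dual Lie algebra, which replaces both the decomposition theorems and the cocycle. Formula (B) then follows from one long exact sequence, and (C) from one split syzygy and Gulliksen's formula, whose short proof is included.

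No computer calculation, no Golod homomorphism and no result of [LLR] is used. Besides standard homological algebra we need only the Poincaré–Birkhoff–Witt (PBW) theorem.

Several ideas are borrowed. The ideal $\mathfrak z$ and the two "threads" in §3.3, and the cyclic submodule in §5, occur in [LLR]. The induction in Proposition 1 is a streamlined form of their Lemma 1. Semidirect products have been used in this subject at least since [An]. Section 4 adapts Löfwall's argument for rings with $\mathfrak m^3=0$ [L1, L2].

## 2. The rings $S$ and $\bar R$

The *Apéry set* of a numerical semigroup $\Sigma$ with respect to $m\in\Sigma$ is $\{w\in\Sigma: w-m\notin\Sigma\}$. It consists of the least element of $\Sigma$ in each class modulo $m$. The corresponding monomials $t^w$ form a basis of $k[\Sigma]/(t^m)$, and all other monomials vanish in this quotient.

### 2.1. The ring $S$

Let $\Sigma=\langle18,24,25,26,28,30,33\rangle$, and let $W$ be its Apéry set with respect to $18$. In the following addition table, the entries in parentheses lie in $18+\Sigma$.

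$$\begin{array}{c|cccccc}
&b&c&d&e&f&g\\ \hline
b:24&(48)&49&50&52&(54)&57\\
c:25&&50&(51)&53&55&58\\
d:26&&&52&(54)&56&59\\
e:28&&&&56&58&(61)\\
f:30&&&&&(60)&63\\
g:33&&&&&&(66)
\end{array}$$

Thus every element of $W$ below $72=3\cdot24$ lies in one of
$$W_0=\{0\},\quad W_1=\{24,25,26,28,30,33\},\quad W_2=\{49,50,52,53,55,56,57,58,59,63\}.$$
These 17 numbers represent each class modulo 18 exactly once, except the class of 11. So they all belong to $W$. The remaining element of $W$ is at least $72$, so it is $83=24+26+33$. Put $W_3=\{83\}$.

By the table, sending $b,\dots,g$ to $t^{24},\dots,t^{33}$ defines a surjection $S\to k[\Sigma]/(t^{18})$. We check that $\dim S\le18$. The substitutions
$$c^2\to bd,\qquad d^2\to be,\qquad e^2\to df,\qquad ef\to cg$$
raise monomials in lexicographic order. Hence $S$ is spanned by the monomials whose quadratic divisors all lie among
$$bc,\ bd,\ be,\ bg,\ ce,\ cf,\ cg,\ df,\ dg,\ fg .$$
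The cubic ones are $bdg$ and
$$bce=cd^2=0,\qquad bcg=bef=0,\qquad cfg=ef^2=0,\qquad dfg=e^2g=0 .$$
One of higher degree is squarefree, so it has a cubic divisor other than $bdg$ and vanishes.

Therefore $S=k[\Sigma]/(t^{18})$, and $S_i$ has basis $\{t^w:w\in W_i\}$. In particular $S(z)=1+6z+10z^2+z^3$. Write $\mathfrak m=S_{\ge1}$.

Put $Y=\{49,52,56,63\}$. By inspection,
$$w\mapsto83-w\ \text{ permutes } W\setminus Y,\qquad 83-w\notin W\ \text{ for } w\in Y.\tag{1}$$

### 2.2. The ring $\bar R$

The semigroup $\Gamma$ of $R$ is generated by $2\Sigma$ and the five odd numbers $233-2w$ with $w\in Y\cup\{83\}$. These five numbers are at least $67$, and $\Sigma$ contains every integer above $83-18=65$. So the even part of $\Gamma$ is $2\Sigma$.

It follows that $233-2v\in\Gamma$ if and only if $w-v\in\Sigma$ for some $w\in Y\cup\{83\}$. For $v\in W$ this condition holds by (1). It fails for $v+18$, because $w-18\notin\Sigma$. Hence the Apéry set of $\Gamma$ with respect to $36$ is
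$$2W\ \cup\ (233-2W).$$

This set is invariant under $n\mapsto233-n$, so the coefficient of $t^{233}$ in a product is a nondegenerate pairing on $\bar R$. Thus $\bar R$ is Gorenstein. So is $R$, since $t^{36}$ is a homogeneous nonzerodivisor.

The even monomials of $\bar R$ span a copy of $S$. The odd monomials $v^*=t^{233-2v}$, $v\in W$, span an $S$-module $\omega$. The basis element $t^w$ of $S$ sends $v^*$ to $(v-w)^*$ if $v-w\in W$, and to $0$ otherwise.

A sum of two elements of $233-2W$ is either $134$ or at least $174$, so it is not in $2W$. Therefore $\omega^2=0$, and $\bar R$ is the trivial extension
$$\bar R=S\ltimes\omega.$$
Setting $\deg v^*=4-i$ for $v\in W_i$ gives the grading in the Theorem.

## 3. The Koszul dual: proof of (A)

### 3.1. Conventions and a first splitting

"Lie algebra" means positively graded Lie superalgebra, with parity given by the degree. For odd $p$ put $p^2=\frac12[p,p]$. An odd derivation $\delta$ then satisfies $\delta(p^2)=[\delta p,p]$. A dot denotes the adjoint action of the enveloping algebra, and "$p$ kills $v$" means $p\cdot v=0$. We will often use the fact that the centralizer of an ideal is an ideal.

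Write $h(\mathfrak g)$ for the Hilbert series of $U\mathfrak g$. By PBW (see [L2, Ch. 2]),
$$h(\mathfrak g)=\prod_{n\ge1}\frac{(1+z^{2n-1})^{\dim\mathfrak g_{2n-1}}}{(1-z^{2n})^{\dim\mathfrak g_{2n}}},$$
and $U\mathfrak g$ is free, on either side, over the enveloping algebra of any subalgebra. In particular $h$ is multiplicative in short exact sequences. The free Lie algebra $\mathbb L(V)$ has $h=1/(1-V(z))$.

The algebra $S^!$ is generated by elements $B,\dots,G$ dual to $b,\dots,g$, and its space of relations is the image of $S_2^*\to S_1^*\otimes S_1^*$. So there is one relation for each $w\in W_2$, and it can be read from the table. For example, $49$ gives $[B,C]$ and $50$ gives $[B,D]+C^2$. After changing the signs of $B$ and $F$, we get $S^!=U\mathfrak g$, where $\mathfrak g$ has six generators of degree one and the relations
$$\begin{array}{llll}
[B,C]=0,&[B,D]=C^2,&[B,E]=D^2,&[B,G]=0,\\
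[F,C]=0,&[F,D]=E^2,&[F,E]=[C,G],&[F,G]=0,\\
[E,C]=0,&[D,G]=0.
\end{array}$$

Let $\mathfrak f=\mathbb L(C,D,E,G)$. The first two rows define odd derivations $\beta=[B,-]$ and $\varphi=[F,-]$ of $\mathfrak f$, and they present the semidirect product $\mathfrak f\rtimes\mathbb L(B,F)$. Hence
$$\mathfrak g=\mathfrak h\rtimes\mathbb L(B,F),\qquad\mathfrak h=\mathfrak f/I,\tag{2}$$
where $I$ is the smallest ideal of $\mathfrak f$ that contains $[E,C]$ and $[D,G]$ and is stable under $\beta$ and $\varphi$.

### 3.2. The ideal $I$

Put $u=[E,[C,G]]$, and consider the following two ideals of $\mathfrak f$:
$$N=(C,\,G),\qquad K=(C^2,\,D^2,\,E^2,\,u).$$
Let $\mathfrak n$ be the image of $N$ in $\mathfrak h$.

**Proposition 1.** $I=([E,C],\,[D,G])+[K,N]$.

*Proof.* Call the right-hand side $I'$.

*Step 1: $I\subseteq I'$.* It suffices to show that $I'$ is stable under $\beta$ and $\varphi$. The ideal $N$ is stable, since both derivations kill $C$ and $G$. The ideal $K$ is stable, since $\beta(\mathfrak f)\subseteq K$ and
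$$\varphi(C^2)=0,\quad\varphi(D^2)=[E^2,D],\quad\varphi(E^2)=-u,\quad\varphi(u)=[[C,G],[C,G]]=0 .$$
So $[K,N]$ is stable. It also contains
$$\beta[E,C]=[D^2,C],\quad\varphi[E,C]=-[C^2,G],\quad\beta[D,G]=[C^2,G],\quad\varphi[D,G]=[E^2,G].$$
Hence $I'$ is stable.

*Step 2: $I'\subseteq I$.* We work in $\mathfrak g$ and show that the image of $K$ centralizes $\mathfrak n$. Put $H=[B,F]$ and
$$\mathcal P=\{B,\ H,\ C^2,\ D^2,\ E^2\}.$$
On $\mathfrak h$, the element $H$ acts as $\beta\varphi+\varphi\beta$. So the ten brackets of members of $\mathcal P$ with $D$ and $E$ satisfy
$$[B,D]=C^2,\quad[B,E]=D^2,\quad[C^2,D]=[B,D^2],\quad[C^2,E]=[D^2,D]=[E^2,E]=0,\tag{3}$$
$$[H,D]=[D^2,E],\qquad[H,E]=[E^2,D].\tag{4}$$

Call $v\in\mathfrak g$ *good* if it is killed by every member of $\mathcal P$ and by at least one of $D,E$.

- $C$ is good. It is killed by $C^2,B,F,E$, hence also by $H$, $E^2$ and $D^2=[B,E]$.
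- $G$ is good. It is killed by $B,F,D$, hence also by $H$, $D^2$, $C^2=[B,D]$ and $E^2=[F,D]$.

Let $v$ be good. The brackets in (3) clearly kill $v$. So do those in (4): in each identity, one side kills $v$ if $D\cdot v=0$, and the other side does if $E\cdot v=0$. It follows that $\mathcal P$ kills $D\cdot v$ and $E\cdot v$. Since $D^2\cdot v=E^2\cdot v=0$, both $D\cdot v$ and $E\cdot v$ are good.

Thus every word in $D,E$, applied to $C$ or $G$, gives a good element. The subalgebra generated by these elements is stable under $C,D,E,G$, so it equals $\mathfrak n$. Hence $C^2,D^2,E^2$ centralize $\mathfrak n$.

By Step 1, $\mathfrak n$ is an ideal of $\mathfrak g$, and so is its centralizer. The centralizer therefore contains $u=-[F,E^2]$, and hence the whole image of $K$. ∎

### 3.3. Counting

Since $I\subseteq N$, we have $\mathfrak h=\mathfrak n\rtimes\mathbb L(D,E)$.

Let $\mathfrak a$ be the ideal of $\mathbb L(D,E)$ generated by $D^2$ and $E^2$. It centralizes $\mathfrak n$, so it is an ideal of $\mathfrak h$. Let $\mathfrak z\subseteq\mathfrak n$ be the ideal of $\mathfrak h$ generated by $C^2$ and $u$. The image of $K$ in $\mathfrak h$ is then $\mathfrak a\oplus\mathfrak z$, and by Proposition 1 the quotient is
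$$\mathfrak q=\mathfrak f/(C^2,\ D^2,\ E^2,\ [E,C],\ [D,G],\ [E,[C,G]]).$$
With (2) this gives
$$S^!(z)=\frac{h(\mathfrak a)\,h(\mathfrak q)\,h(\mathfrak z)}{1-2z}.\tag{5}$$

**The factor $h(\mathfrak a)$.** The alternating words form a basis of $k\langle D,E\rangle/(D^2,E^2)$, so this algebra has series $(1+z)/(1-z)$. Hence
$$h(\mathfrak a)=\frac{1-z}{(1+z)(1-2z)}.\tag{6}$$

**The factor $h(\mathfrak q)$.** Let $\mathfrak b=\mathbb L(C,D,E)/(C^2,D^2,E^2,[E,C])$ and $U=U\mathfrak b$. The Lie algebra $\mathfrak q$ arises from $\mathfrak b$ by adjoining $G$, subject only to $D\cdot G=0$ and $(EC)\cdot G=0$. Therefore
$$\mathfrak q=\mathbb L(M(-1))\rtimes\mathfrak b,\qquad M=U/(UD+UEC),$$
because both sides have the same universal property.

The algebra $U$ is the free product of the exterior algebras $\Lambda(D)$ and $\Lambda(C,E)$. It has a basis of words in which the letter $D$ alternates with blocks from $\{C,E,EC\}$. The words that are empty or end in $D$ have generating series
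$$\frac{1+z}{1-z(2z+z^2)}=\frac1\Delta,\qquad\text{where }\Delta=1-z-z^2 .$$
So $U(z)=(1+z)^2/\Delta$. The left ideal $UD+UEC$ is spanned by the words ending in $D$ or in the block $EC$, so $M(z)=1+2z/\Delta$. Thus
$$h(\mathfrak q)=\frac{U(z)}{1-zM(z)}=\frac{(1+z)^2}{(1-z)\Delta-2z^2}=\frac{1+z}{1-3z+z^2}.\tag{7}$$

**The factor $h(\mathfrak z)$.** Put $X=D+E$.

**Lemma 2.** *The elements $X^n\cdot C^2$ and $X^n\cdot u$, for $n\ge0$, form a basis of $\mathfrak z$.*

*Proof.* The ideal $\mathfrak z$ lies in the images of both $K$ and $N$. By Proposition 1 it is killed by $C,G,D^2,E^2$. Moreover $E\cdot C^2=0$ and $E\cdot u=E^2\cdot[C,G]=0$. So among the words of length $n\geq 1$ in $C,D,E,G$, only the alternating word $\cdots DED$ can act nontrivially on $C^2$ or $u$. On these two elements it therefore acts as $X^n$. This proves spanning.

For independence, let $V$ have basis $C_n,G_n$ in each degree $n\ge1$. Let $D$ and $E$ act on $V$ by
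$$C_1\xrightarrow{D}C_2\xrightarrow{E}C_3\xrightarrow{D}\cdots,\qquad G_1\xrightarrow{E}G_2\xrightarrow{D}G_3\xrightarrow{E}\cdots,$$
and by zero otherwise. Let $\mathfrak v=V\oplus[V,V]$ be the quotient of $\mathbb L(V)$ by all brackets of length at least three; here $[V,V]\subseteq V\otimes V$. Then $D$ and $E$ act on $\mathfrak v$ by derivations. Consider the homomorphism
$$\mathfrak f\to\mathfrak v\rtimes\mathbb L(D,E),\qquad C\mapsto C_1,\quad G\mapsto G_1,\quad D\mapsto D,\quad E\mapsto E .$$
It kills $[E,C]$ and $[D,G]$, and it sends $N$ into $\mathfrak v$. It sends $K$ into the centralizer of $\mathfrak v$, because $C^2$ and $u$ land in $[V,V]$, while $D^2$ and $E^2$ kill $V$. By Proposition 1 it factors through $\mathfrak h$.

The images of $C^2$ and $u$ are $C_1\otimes C_1$ and $G_2\otimes C_1-C_1\otimes G_2$, and $X$ acts on $V$ by raising subscripts by one. So the image of $X^n\cdot C^2$ involves no $G_i$ and contains $C_{n+1}\otimes C_1$ with coefficient $1$. The image of $X^n\cdot u$ contains $G_{n+2}\otimes C_1$ with coefficient $1$. Hence the listed elements of any given degree are independent. ∎

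Thus $\dim\mathfrak z_2=1$ and $\dim\mathfrak z_n=2$ for $n\ge3$, so that
$$h(\mathfrak z)=\frac{\Pi(z)}{1-z^2}.\tag{8}$$
Substituting (6), (7) and (8) in (5) proves (A).

## 4. Proof of (B)

Put $A=S^!$, and let $\mathbb K$ be the generalized Koszul complex, with $\mathbb K_i=S\otimes A_i^*$. Its differential is the sum, over the six variables, of multiplication by the variable tensored with the transpose of left multiplication by its dual. Let $J$ be the kernel of the augmentation $\mathbb K\to k$. In internal degree $j>0$, the complex $J$ is
$$0\to A_j^*\to S_1\otimes A_{j-1}^*\to S_2\otimes A_{j-2}^*\to S_3\otimes A_{j-3}^*\to0 .$$

This complex is exact at its first two terms. Indeed, that part is dual to the exact sequence
$$S_2^*\otimes A\to S_1^*\otimes A\to A\to k\to0$$
given by the generators and relations of $A$.

It is also exact at its last term. By (2) and PBW, $A$ is free over $k\langle B,F\rangle$. So left multiplication by $B$ is injective, and its transpose $B^*$ is surjective. Since $dg$ is killed by every variable except $b$, the differential sends $dg\otimes\alpha$ to $\pm\,bdg\otimes B^*\alpha$. These elements fill $S_3\otimes A^*$.

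Choose a bigraded complement $Q$ to the boundaries in $S_2\otimes A^*$, and let $Z\subseteq Q$ be its subspace of cycles. Then $Z\cong H(J)$. Regard $Z$ as a complex of $S$-modules with zero differential and $\mathfrak mZ=0$. Consider the maps
$$J\ \hookleftarrow\ Q\oplus(S_3\otimes A^*)\ \twoheadrightarrow\ Z,$$
where the second is a bigraded projection $Q\to Z$ extended by zero. Both $\mathfrak m$ and the differential send the middle term into $S_3\otimes A^*$, so these are maps of complexes of $S$-modules. By the exactness just proved, they are quasi-isomorphisms. Hence, with Tor denoting the homology of the derived tensor product,
$$\operatorname{Tor}^S(J,k)\cong Z\otimes\operatorname{Tor}^S(k,k).$$

Since $Z$ lies in bidegrees $(i,i+2)$, this space lies in bidegrees $(i,j)$ with $j\ge i+2$. But $\operatorname{Tor}^S(\mathbb K,k)=A^*$ lies in bidegrees $(i,i)$. So $J\to\mathbb K$ induces zero on Tor, and the long exact sequence of $0\to J\to\mathbb K\to k\to0$ gives
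$$P_S=A(xy)+x\,Z(x,y)\,P_S,\qquad\text{where } Z(x,y)=\sum_i(\dim Z_i)\,x^iy^{i+2}.$$

The Euler characteristic of $\mathbb K$ gives $S(z)A(-z)=1+\sum_i(-1)^i(\dim Z_i)z^{i+2}$. At $z=-xy$ this reads
$$S(-xy)A(xy)=1+x^2Z(x,y).$$
Eliminating $Z(x,y)$ from the last two displays proves (B).

## 5. Proof of (C)

Consider the map $S(-1)\to\omega$ with $1\mapsto83^*$. By (1), its kernel has basis $\{t^w:w\in Y\}$ and its cokernel has basis $\{w^*:w\in Y\}$. Each is concentrated in a single degree, so we have an exact sequence
$$0\to k(-3)^4\to S(-1)\to\omega\to k(-2)^4\to0 .$$
Adjoining the four generators $w^*$ gives a surjection $S(-1)\oplus S(-2)^4\to\omega$. Projecting its kernel $\Omega$ to $S(-2)^4$ gives an exact sequence
$$0\to k(-3)^4\to\Omega\to\mathfrak m(-2)^4\to0 .$$
Thus $\Omega$ lies in degrees $\ge3$, and the surjection is a minimal free cover. The last sequence splits, because $k(-3)^4$ embeds in $\Omega/\Omega_{\ge4}$, which is killed by $\mathfrak m$. Using $P_S=1+xP_S^{\mathfrak m}$, we obtain
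$$P^\omega_S=y+4y^2+x\left(4y^3P_S+4y^2P_S^{\mathfrak m}\right)=y+(4y^2+4xy^3)P_S.\tag{9}$$

Gulliksen's formula for trivial extensions [Gu] states that
$$P_{S\ltimes\omega}=\frac{P_S}{1-xP^\omega_S}.\tag{10}$$
Here is a proof in the bigraded setting. The reduced bar complex of $S\ltimes\omega$ splits according to the number $n$ of tensor factors from $\omega$. Up to a homological shift by $n$, the $n$-th summand is the bar complex computing
$$k\otimes^{\mathbf L}_S\omega\otimes^{\mathbf L}_S\cdots\otimes^{\mathbf L}_S\omega\otimes^{\mathbf L}_Sk\qquad(n\text{ copies of }\omega).$$
Replace every factor except the first by its minimal free resolution. The differential then vanishes, so this summand contributes $(xP_S^\omega)^nP_S$. Summing over $n$ gives (10).

Substituting (9) in (10) proves (C).

## 6. Transcendence

The product $\Pi(z)$ converges for $|z|<1$. For $0<z<1$ and every $r\geq 1$,
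$$\Pi(z)\ge\prod_{n=2}^{r+1}(1-z^{2n})^{-2}\ge c_r(1-z)^{-2r}$$
with a constant $c_r>0$. An algebraic function grows at most like a fixed power of $1/(1-z)$ as $z\to1$. So $\Pi$ is transcendental.

By (A), (B) and (C), $\Pi(z)$ is a rational function of $z$ and $P_{\bar R}(z,1)$. Hence $P_{\bar R}(z,1)$ is transcendental.

Finally, $t^{36}$ is a nonzerodivisor outside the square of the graded maximal ideal of $R$. The ordinary Poincaré series of $R$ is therefore $(1+z)P_{\bar R}(z,1)$ [Av, §3.3], which is also transcendental. This completes the proof of the Theorem. ∎

## References

- **[An]** D. J. Anick, *A counterexample to a conjecture of Serre*, Ann. of Math. 115 (1982), 1–33.
- **[Av]** L. L. Avramov, *Infinite free resolutions*, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkhäuser, 1998, 1–118.
- **[Bø]** R. Bøgvad, *Gorenstein rings with transcendental Poincaré-series*, Math. Scand. 53 (1983), 5–15.
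- **[FR]** R. Fröberg and J.-E. Roos, *An affine monomial curve with irrational Poincaré–Betti series*, J. Pure Appl. Algebra 152 (2000), 89–92.
- **[Gu]** T. H. Gulliksen, *Massey operations and the Poincaré series of certain local rings*, J. Algebra 22 (1972), 223–232.
- **[L1]** C. Löfwall, *On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra*, Lecture Notes in Math. 1183, Springer, 1986, 291–338.
- **[L2]** C. Löfwall, *Hilbert series, Poincaré series and homotopy Lie algebras of graded algebras – a seminar*, arXiv:2103.07735.
- **[LLR]** C. Löfwall, S. Lundqvist and J.-E. Roos, *A Gorenstein numerical semigroup ring having a transcendental series of Betti numbers*, J. Pure Appl. Algebra 219 (2015), 591–621; arXiv:1212.0720. Numbering and comparisons refer to the arXiv version.
- **[RG]** J. C. Rosales and P. A. García-Sánchez, *Every numerical semigroup is one half of infinitely many symmetric numerical semigroups*, Comm. Algebra 36 (2008), 2910–2916.
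- **[RS]** J.-E. Roos and B. Sturmfels, *A toric ring with irrational Poincaré–Betti series*, C. R. Acad. Sci. Paris Sér. I Math. 326 (1998), 141–146.
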